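# Identifiability of Regression Models With Nonignorable Missing Data When the Error Distribution and the Link Are Both Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an outcome is missing not at random and no instrumental variable is available, its distribution is usually identified by specifying the error distribution, the link of the missing mechanism, or both. We show that a regression with independent errors needs neither. Let $Y=\mu(X)+\epsilon$ and $P(R=1\mid x,y)=F\{g(x)+\beta y\}$, where $\mu$, $g$, the error density and the link $F$ are all unknown. If $\beta\ne0$ has a known sign, the joint distribution is identifiable if and only if the response rate depends on the covariates. This condition is testable, and one binary covariate can satisfy it. We extend the result to location-scale models. If the response rate is not discretely distributed, the sign of $\beta$ and ignorability itself are identifiable apart from explicit exceptions, which we list completely. All of them involve the Gumbel link. We also treat non-monotone mechanisms, and we estimate linear regression coefficients at the root-$n$ rate.

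**Keywords:** Exclusion restriction; Functional equation; Gumbel link; Missing not at random; Selection model.

## 1. Introduction

Whether an outcome is recorded often depends on its value. Patients who deteriorate leave clinical trials, and people with poor wage offers stay out of employment. Such data are missing not at random (MNAR) rather than missing at random (MAR) in the sense of Rubin (1976). They do not determine the outcome distribution by themselves, so the first question for any analysis is which further assumptions suffice.

One answer is parametric. Heckman (1979) assumes normal errors. Miao, Ding and Geng (2016), hereafter MDG, prove identifiability for normal, normal mixture and $t$ mixture outcomes under a specified link, and find that the Logistic link can fail where the Probit link succeeds. They also give examples in which identifiability is lost once the outcome distribution is unspecified. These examples, and the sensitivity of fitted models to normality (Kenward, 1998), suggest that selection models are identified by their distributional assumptions. Later work keeps a parametric mechanism and places conditions on the distribution among respondents (Morikawa and Kim, 2021; Liu, Li and Qin, 2022). Li, Qin and Liu (2023) allow an unknown error distribution among respondents. They require the Logistic link, together with either an instrument or a nonlinear regression function.

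A second answer is an instrumental variable, that is, a covariate excluded from the missing mechanism (Wang, Shao and Kim, 2014; Miao et al., 2015) or from the outcome model (Sun et al., 2018). Zhang et al. (2016) study additive noise models in which selection depends on the outcome alone, so that every covariate is excluded. Without exclusion, the coefficients of the semiparametric Heckman model are in general identified only up to a line segment (Honoré and Hu, 2020), unless selection is suitably nonlinear in the covariates (Escanciano, Jacho-Chávez and Lewbel, 2016; Kim and Lee, 2025). The work closest to ours is D'Haultfœuille and Maurel (2013). They identify location and scale functions, up to normalization, when the errors have a light tail and selection becomes independent of the covariates for large outcomes. In their setting the error distribution, and hence the outcome mean, remains undetermined.

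In this paper we keep the form of the regression model of MDG and remove both of its distributional assumptions. We identify the entire joint distribution with no instrument, no nonlinearity and no covariate of large support. Section 2 gives four examples in which identification fails. Section 3 gives a necessary and sufficient condition when the direction of the missingness is known. Section 4 allows an unknown direction and shows that, for response rates that are not discrete, two of the examples account for every failure. Section 5 treats non-monotone mechanisms, and Section 6 constructs a root-$n$ estimator. Section 7 discusses limitations. The proofs are in the Supplementary Materials.

## 2. Obstacles to Nonparametric Identification

Let $X$ be fully observed covariates and $Y$ a real outcome that is observed when $R=1$. We consider

$$Y=\mu(X)+\sigma(X)\epsilon,\qquad \epsilon \text{ independent of } X \text{ with density } f, \tag{1}$$

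$$P(R=1\mid x,y)=F\{g(x)+\beta y\}. \tag{2}$$

Here $\mu$, $\sigma>0$ and $g$ are arbitrary measurable functions, $f$ is any continuous positive density on the real line, and $F$ is any continuous, strictly increasing distribution function on the real line. All five are unknown. We call (1) a *location model* when $\sigma\equiv1$.

Because $F$ and $g$ can be rescaled, we take $\beta\in\{-1,0,1\}$ and call it the *direction*. The mechanism is MAR when $\beta=0$. Mechanism (2) says that a unit responds when $g(X)+\beta Y$ exceeds an independent threshold with distribution $F$. It is thus also a reservation wage model of the kind studied by Gronau (1974).

The data determine the distribution of $X$, the observed density

$$q_x(y)=P(y,R=1\mid x)=\frac1{\sigma(x)}f\left\{\frac{y-\mu(x)}{\sigma(x)}\right\}F\{g(x)+\beta y\},$$

and the *response rate* $p(x)=\int q_x(y)\,dy$. As in MDG, a model is *identifiable* if every model in the class under consideration with the same $q_x$ has the same $P(y,r\mid x)$. Statements about functions of $x$ are understood almost surely.

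Put $\delta(x)=g(x)+\beta\mu(x)$. In a location model,

$$p(x)=\int f(u)F\{\delta(x)+\beta u\}\,du, \tag{3}$$

which is strictly increasing in $\delta(x)$. Below, $\phi$ and $\Phi$ are the standard normal density and distribution function.

**Example 1.** Let $Y\mid x\sim N(x,1)$ and $P(R=1\mid x,y)=\Phi(y-x)$. The response rate is constant. The same $q_x$ arises from the error density $2\phi(u)\Phi(u)$ with response probability $1/2$.

**Example 2.** Let $X\in\{0,1\}$, $\mu\equiv0$, $f(u)=e^{-u-3/2}\Phi(u+1)$ and $P(R=1\mid x,y)=\Phi(2x+y)$. Then $q_1(y)=e\,q_0(y+1)$. The same data therefore arise from an MAR location model with regression function $-x$.

The next two examples are location models with $\beta=1$ and a Gumbel link,

$$F(v)=\exp(-c_0e^{-\kappa v}). \tag{4}$$

Their error densities are

$$f_1(u)\propto\exp(-\theta u-c_1e^{-\kappa u}),\qquad f_2(u)\propto\exp(-c_2e^{\theta u}-c_1e^{-\kappa u}), \tag{5}$$

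where $\kappa,\theta,c_0,c_1,c_2>0$. With $u=y-\mu(x)$, the response probability is $\exp\{-t(x)e^{-\kappa u}\}$, where $t(x)=c_0e^{-\kappa\delta(x)}$. Define $d=d(x)<0$ by $c_1e^{-\kappa d}=c_1+t(x)$.

**Example 3.** For the log-gamma density $f_1$,

$$f_1(u)\exp(-te^{-\kappa u})=f_1(u+d)\,e^{\theta d}.$$

The right side is an MAR model with regression function $\mu-d$. Conversely, every MAR model with error density $f_1$ arises in this way, by taking $d=\theta^{-1}\log p(x)$.

**Example 4.** For the density $f_2$,

$$f_2(u)\exp(-te^{-\kappa u})=f_2(u+d)\exp\{-c_2(1-e^{\theta d})e^{\theta u}\}.$$

The right side has regression function $\mu-d$, a Gumbel link and direction $\beta=-1$.

Examples 3 and 4 hold for every $\mu$, every $g$ and every covariate distribution.

## 3. Missing Mechanism With Known Direction

### 3.1 Identifiability of location models

**Theorem 1.** *Consider location models with mechanism (2) and a known direction $\beta\neq0$.*

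*(a) If the response rate $p(x)$ is not constant, the model is identifiable.*

*(b) If $p(x)$ is constant, the model is not identifiable, and neither is $E(Y)$ when it exists.*

The condition involves only the fully observed pair $(X,R)$, so it can be tested directly. There is no condition on the tails of $f$ or $F$. Every normal mixture or $t$ mixture error is allowed, and the analyst need not know the family to which it belongs.

The counterexamples in Section 2 of MDG have no covariates, and their Example 5 has a constant response rate, so all of them lie outside case (a). In the linear model, the condition in (a) says that the vector $\tau_2$ of their Corollary 2 is nonzero. Their parametric criterion therefore has an exact nonparametric counterpart.

Two covariate values suffice for the argument. Take $\beta=1$ and $p(1)>p(0)$, and normalize $\mu(0)=g(0)=0$. With $m=\mu(1)$ and $\delta=\delta(1)>0$,

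$$\frac{q_1(u+m)}{q_0(u)}=\frac{F(u+\delta)}{F(u)},\qquad\text{so that}\qquad F(u)=\prod_{j=0}^\infty\frac{q_0(u+j\delta)}{q_1(u+j\delta+m)}.$$

The upper tail determines $m$. This step adapts the idea of D'Haultfœuille and Maurel (2013), with monotonicity of $F$ replacing their tail condition. The product then gives one candidate link for each candidate $\delta$. The main point is that any two monotone candidates are ordered pointwise, so only one of them can make $f=q_0/F$ integrate to one.

**Example 5.** Consider a randomized trial in which treatment shifts the outcome by a constant and dropout follows (2) with known direction. Treatment may affect dropout directly. If the two arms have different dropout rates, then the treatment effect and both outcome distributions are identifiable. Theorem 1 can be applied within strata, so $f$, $F$ and the effect may depend arbitrarily on baseline covariates.

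### 3.2 Identifiability of location-scale models

For an unknown scale function we need one of two mild conditions.

**Condition A.** There is no $c>0$ such that $f\{\beta(u+c)\}/f(\beta u)\to1$ as $u\to+\infty$.

**Condition B.** All links under consideration satisfy $\int_0^\infty\{1-F(v)\}\,dv<\infty$.

Condition A holds for normal, finite normal mixture, Laplace and Logistic errors. Condition B permits any error density, and includes the Probit link, the Logistic link and Robit links with more than one degree of freedom.

**Theorem 2.** *Consider models (1)–(2) with a known direction $\beta\ne0$, and assume Condition A or B. The following are equivalent:*

*(a) the model is identifiable;*

*(b) $\sigma(x)$ and $\delta(x)$ are not both constant;*

*(c) the functions $q_x$ are not all translates of a single function.*

Statement (c) concerns only the observed distribution. Theorem 2(b) of MDG assumes normal errors and a known link. Our result shows that, unless (c) fails, neither assumption is needed.

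## 4. Missing Mechanism With Unknown Direction

We now let $\beta$ be unknown and possibly zero. Example 2 shows that a binary covariate is then insufficient in general.

**Condition C.** The distribution of $p(X)$ is not concentrated on a countable set.

This holds, for instance, if the response rate varies continuously with a continuous covariate over some interval, however short.

**Theorem 3.** *Consider location models with mechanism (2) and unknown $\beta\in\{-1,0,1\}$, and assume Condition C. The model is identifiable if and only if none of the following holds:*

*(i) $\beta\neq0$, $F$ has the form (4), and $\beta\epsilon$ has a density $f_1$ in (5) with the same $\kappa$;*

*(ii) $\beta\neq0$, $F$ has the form (4), and $\beta\epsilon$ has a density $f_2$ in (5) with the same $\kappa$;*

*(iii) $\beta=0$, and $\epsilon$ or $-\epsilon$ has a density $f_1$ in (5).*

Thus Examples 3 and 4 and their reflections are the only failures. An MNAR model with a Probit, Logistic or Robit link is identifiable whatever its error density. A model with normal, normal mixture or $t$ mixture errors is identifiable whatever its link and direction. In both statements the competing models have arbitrary errors and arbitrary links. The Logistic link, which is exceptional in MDG, is not exceptional here. That role passes to the Gumbel link, which is the complementary log-log model for nonresponse.

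**Corollary 1.** *Under the assumptions of Theorem 3, and outside case (i), the mechanism is MAR if and only if the distributions $P(y\mid x,R=1)$ form a location family.*

Within the location model, MAR is therefore a testable hypothesis without an instrument. Every MNAR model has an MAR counterpart with the same fit (Molenberghs et al., 2008). Corollary 1 says that this counterpart is not a regression with independent errors.

## 5. Non-monotone Missing Mechanism

Theorem 1 uses the facts that $F$ is monotone and tends to one. Either may be doubtful, since people at both extremes may withhold their income and some people never respond. We therefore consider

$$P(R=1\mid x,y)=G\{g(x)+y\}, \tag{6}$$

where $G$ is any continuous function from the real line to $(0,1]$. This includes (2) with $\beta=\pm1$. An *exponential polynomial* is a real finite linear combination of functions $u^je^{\lambda u}$, with integers $j\ge0$ and complex $\lambda$.

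**Theorem 4.** *Consider location models whose mechanism is either MAR or of the form (6). Suppose that the true mechanism is (6) and that $p(X)$ has a continuous distribution. Then the model is identifiable, except possibly when*

*(a) $G$ is integrable; or*

*(b) $G(v)=c\exp(-c_0e^{\lambda v})$ for some $c,c_0>0$ and $\lambda\ne0$; or*

*(c) $\log f$ and $\log G$ are both exponential polynomials.*

In particular, every nonconstant $G$ with positive limits at $\pm\infty$ gives an identifiable model, whatever its shape and whatever the error density.

Each type of exception occurs. For (a), let $I=\int G$ and suppose $If\le1$. We can then exchange the two factors of $q_x$, using the error density $G/I$ and the link $If$. For (b), let the response probability be $\exp\{-t(x)e^{-u}\}$ with $t(x)>t_0>0$. The factor $\exp(-t_0e^{-u})$ can be moved into any error density, and the normalizing constant absorbed into $c$. Examples 3 and 4 are of type (c).

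## 6. Estimation of Regression Coefficients

Identification from tails can carry little information. Chamberlain (1986) shows that root-$n$ estimation can be impossible in the semiparametric Heckman model without an exclusion restriction. Under mechanism (2) it is possible. Let $X\in\mathbb R^k$ and

$$Y=X^T\gamma+\epsilon,\qquad P(R=1\mid x,y)=F(x^T\alpha+y), \tag{7}$$

with intercepts absorbed into $f$ and $F$. Put $\tau=\gamma+\alpha$, and suppose that the response rate depends on the first covariate, so that $\tau_1\ne0$.

**Condition D.** On a neighborhood of the closure of a bounded open box $U$, the covariate $X$ has a positive density $p_X$. This density, $f$ and $F$ have $\ell$ continuous derivatives, where $\ell>k+1$.

Write $a=\log f$, $b=\log F$ and $L(x,y)=\log q_x(y)=a(y-x^T\gamma)+b(y+x^T\alpha)$. We recover the two directions from second derivatives of $L$, a device used in independent component analysis (Theis, 2004).

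Take a window $W=U\times(-M,M)$ and a vector $\psi=(\psi_1,\dots,\psi_J)$ of infinitely differentiable functions with compact support in $W$. For coordinates $i,j\in\{1,\dots,k,y\}$, define

$$H_{ij}=\int L\,\partial_i\partial_j\psi,\qquad V_f=\int a''(y-x^T\gamma)\,\psi,\qquad V_F=\int b''(y+x^T\alpha)\,\psi.$$

Integration by parts gives, for $i=1,\dots,k$,

$$H_{yy}=V_f+V_F,\qquad H_{iy}=-\gamma_iV_f+\alpha_iV_F,\qquad H_{11}=\gamma_1^2V_f+\alpha_1^2V_F. \tag{8}$$

Consequently,

$$H_{11}+(\gamma_1-\alpha_1)H_{1y}-\gamma_1\alpha_1H_{yy}=0. \tag{9}$$

Let $w(x,y)=p_X(x)q_x(y)$. Let $\hat w$ and $\hat p_X$ be kernel density estimators from $n$ independent observations. We use bounded, compactly supported kernels of order $\ell$ and bandwidth $h=n^{-r}$, where $1/(2\ell)<r<1/(2k+2)$. Compute $\hat H_{ij}$ from $\hat L=\log\max(\hat w,1/n)-\log\max(\hat p_X,1/n)$, and proceed as follows.

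1. Estimate $\gamma_1-\alpha_1$ and $-\gamma_1\alpha_1$ by least squares in (9). They are the sum and the product of $\gamma_1$ and $-\alpha_1$, so solve the corresponding quadratic equation.
2. Take the larger root as $\hat\gamma_1$ if the response rate increases with $x_1$, and the smaller root otherwise. To decide, compare kernel regression estimates of $p$ at two fixed points of $U$ that differ only in $x_1$.
3. Estimate $V_f=(\alpha_1H_{yy}-H_{1y})/\tau_1$ and $V_F=H_{yy}-V_f$ by substitution. Obtain the remaining $(\hat\gamma_i,\hat\alpha_i)$ by least squares in the middle equation of (8).

**Theorem 5.** *Assume (7), $\tau_1\neq0$ and Condition D.*

*(a) Let $M$ be sufficiently large, and let $\psi_1,\psi_2,\dots$ have dense span in $L^2(W)$. Then $V_f$ and $V_F$ are linearly independent for all sufficiently large $J$.*

*(b) For fixed $W$ and $\psi$ such that $V_f$ and $V_F$ are linearly independent, $\sqrt n(\hat\gamma-\gamma,\hat\alpha-\alpha)$ converges in distribution to a normal vector with mean zero.*

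The estimator uses outcome values only in a bounded window, and it assumes nothing about $f$ and $F$ beyond smoothness.

## 7. Discussion

In the selection model of MDG, what identifies the joint distribution is the independence of the error, the index form of the mechanism, and variation in the response rate. Normality and a known link become necessary substitutes only when that variation is absent. The remaining assumptions are substantive, but they are refutable. For example, in a location model with mechanism (2) the centered densities $q_x\{\,\cdot+\mu(x)\}$ must be ordered pointwise, as in Honoré and Hu (2020).

Three questions remain open. First, Theorem 3 is for location models. With a varying scale there are further exceptions, such as normal errors with the Logistic link when $\beta=1$ and $g+\mu+\sigma^2/2=0$, and we do not have a complete list. Second, we have assumed an error density that is positive on the whole line, which excludes discrete outcomes. Third, Theorem 5 concerns the coefficients. We have not studied efficiency, finite sample behavior, or rates for $E(Y)$, which will depend on the tail of $1/F$.

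---

# Supplementary Materials

We first prove seven lemmas and then the theorems. Tildes denote a second model with the same observed distribution. After discarding a null set of $x$, continuity gives $q_x(y)=\tilde q_x(y)$ for all $x$ and $y$. Replacing $Y$ by $-Y$ changes the sign of $\beta$. We write $a=\log f$, and $b=\log F$ or $b=\log G$ according to the mechanism.

The first two lemmas concern two models (1)–(2) with $\beta=\tilde\beta=1$. Fix $x_0$. Absorbing $\mu(x_0)$ and $\sigma(x_0)$ into $f$, and $g(x_0)$ into $F$, we may assume in both models that $\mu(x_0)=g(x_0)=0$ and $\sigma(x_0)=1$. Then $q:=q_{x_0}=fF=\tilde f\tilde F$. For another value $x$, put $m=\mu(x)$, $s=\sigma(x)$ and $\delta=\mu(x)+g(x)$. We have

$$s\,q_x(m+su)=q(u)e^{\rho(u)},\qquad \rho(u)=b(su+\delta)-b(u), \tag{A.1}$$

and likewise with tildes.

**Lemma A.1.** *If both models are location models, or if Condition A or B holds, then $m=\tilde m$ and $s=\tilde s$.*

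*Proof.* Let $Tu=ru+c$, where $r=s/\tilde s$ and $c=(m-\tilde m)/\tilde s$. By (A.1),

$$r\,q(Tu)=q(u)\exp\{\rho(u)-\tilde\rho(Tu)\}. \tag{A.2}$$

Suppose that $T$ is not the identity. Exchanging the models replaces $T$ by its inverse. Since $f/\tilde f\to1$ at $+\infty$, it also preserves Condition A. So we may assume that $r>1$, or that $r=1$ and $c>0$.

Choose $z$ with $Tz>z$, and let $E=[z,Tz)$. For $u\in E$ the points $u_j=T^ju$ increase to $+\infty$. Iterating (A.2) gives

$$r^kq(T^ku)=q(u)\exp\sum_{j=0}^{k-1}\{\rho(u_j)-\tilde\rho(u_{j+1})\}.$$

The integral of the left side over $E$ is $\int_{T^kE}q$, which tends to zero because the intervals $T^kE$ are disjoint. If $\sum_j|\rho(u_j)|$ and $\sum_j|\tilde\rho(u_j)|$ are finite for each $u\in E$, the right side has a positive pointwise limit. This contradicts Fatou's lemma.

Now $|\rho(u_j)|$ is the increase of $b$ over the interval $I_j$ with endpoints $u_j$ and $su_j+\delta$. These intervals lie in a half-line $[z',\infty)$, over which the total increase of $b$ is finite. The series therefore converges if there is a bound on the number of intervals $I_j$ containing any one point. The same applies to $\tilde\rho$. There are three cases.

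(a) $r>1$. For some $K$ and all large $j$, we have $I_j\subset[r^j/K,Kr^j]$. The overlap is bounded.

(b) $r=1$ and $s=\tilde s=1$. The $I_j$ are translates of one interval by multiples of $c$. The overlap is again bounded.

(c) $r=1$ and $s=\tilde s\neq1$. This case does not arise for location models. Since $\rho,\tilde\rho\to0$ and $q/f\to1$ at $+\infty$, (A.2) gives $f(u+c)/f(u)\to1$, which Condition A excludes. Under Condition B, $|b|$ is decreasing and integrable at $+\infty$. It is then summable along the arithmetic progressions $u_j$ and $su_j+\delta$, and the same holds for $\tilde b$. Both series converge.

Each case gives a contradiction, so $T$ is the identity. ∎

**Lemma A.2.** *If $m=\tilde m$, $s=\tilde s$ and $(s,\delta)\neq(1,0)$, then $f=\tilde f$ and $F=\tilde F$.*

*Proof.* Let $D=b-\tilde b$, so that $\tilde f=fe^D$. By (A.1),

$$b(su+\delta)-b(u)=\tilde b(su+\tilde\delta)-\tilde b(u)\quad\text{for all }u. \tag{A.3}$$

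(a) $s=1$. Since $b$ and $\tilde b$ are strictly increasing, $\delta$ and $\tilde\delta$ have the same sign. By symmetry, assume $|\tilde\delta|\le|\delta|$. From (A.3),

$$D(u+\delta)-D(u)=\tilde b(u+\tilde\delta)-\tilde b(u+\delta).$$

The right side is nonpositive if $\delta>0$ and nonnegative if $\delta<0$. In both cases $D(u)\ge D(u+|\delta|)$ for all $u$. Since $D\to0$ at $+\infty$, iteration gives $D\ge0$. Hence $\tilde f\ge f$. Both integrate to one, so $D=0$.

(b) $s\ne1$. The left side of (A.3) vanishes only at $u^*=\delta/(1-s)$, and the right side only at $\tilde\delta/(1-s)$. Thus $\delta=\tilde\delta$, and $D(su+\delta)=D(u)$. Either $u\mapsto su+\delta$ or its inverse contracts to $u^*$, so $D\equiv D(u^*)$ by continuity. Since $f$ and $\tilde f$ integrate to one, $D=0$. ∎

The next three lemmas solve a functional equation. Elimination by difference operators is classical in characterization problems (Kagan, Linnik and Rao, 1973). Analytic equations of this type are studied in web geometry (Marín, Pereira and Pirio, 2006). We have no smoothness and only a sequence of shifts, so we give direct proofs. Functions in these lemmas may be real generalized functions. Let $S_t\varphi(u)=\varphi(u+t)$ and $\Delta_t=S_t-S_0$.

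**Lemma A.3.** *Let $\mathcal L_n=\sum_{j=1}^Nc_{nj}S_{t_{nj}}$. For each $n$, suppose that the $t_{nj}$ are distinct and the real coefficients $c_{nj}$ are not all zero. Suppose also that $t_{nj}\to0$ for each $j$. If $\mathcal L_n\varphi=0$ for all $n$, then*

$$\sum_{i=0}^{N-1}\omega_i\varphi^{(i)}=0$$

*for some nonzero real vector $\omega$, so $\varphi$ is an exponential polynomial. If $\sum_jc_{nj}=0$ for all $n$, we can take $\omega_0=0$.*

*Proof.* The divided differences $[t_{n1},\dots,t_{n,i+1}]$, for $i=0,\dots,N-1$, form a basis for the span of the evaluations at $t_{n1},\dots,t_{nN}$. Hence, for smooth $\varphi$,

$$\mathcal L_n\varphi(u)=\sum_{i=0}^{N-1}\nu_{ni}\,[t_{n1},\dots,t_{n,i+1}]\,\varphi(u+\cdot),$$

where $\nu_n\neq0$ and $\nu_{n0}=\sum_jc_{nj}$. Pass to a subsequence on which $\nu_n/\|\nu_n\|\to\nu$. The divided differences converge to $\varphi^{(i)}(u)/i!$, which gives the equation with $\omega_i=\nu_i/i!$.

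The vector $\omega$ does not depend on $\varphi$. For general $\varphi$, apply the result to its mollifications and pass to the limit. Generalized solutions of such an equation are classical solutions. ∎

Taking $N=2$ shows that a function with nonzero periods tending to zero is constant.

**Lemma A.4.** *Suppose that $\varphi_1+\varphi_2+\varphi_3=0$ and $\varphi_1+S_{s_n}\varphi_2+S_{t_n}\varphi_3=0$ for all $n$, where $0,s_n,t_n$ are distinct and $s_n,t_n\to0$. Then $\varphi_1'$, $\varphi_2'$ and $\varphi_3'$ are multiples of $e^{\lambda u}$ for one real $\lambda$.*

*Proof.* Subtraction gives $\Delta_{s_n}\varphi_2+\Delta_{t_n}\varphi_3=0$. Along a subsequence, $(s_n,t_n)/(s_n^2+t_n^2)^{1/2}$ converges to a unit vector $(s,t)$. Dividing and passing to the limit shows that $s\varphi_2'+t\varphi_3'=0$.

Put $\varphi=t\varphi_2-s\varphi_3$. Up to additive constants, $\varphi_2=t\varphi$ and $\varphi_3=-s\varphi$. Therefore $(t\Delta_{s_n}-s\Delta_{t_n})\varphi=0$. This operator is nonzero, involves three distinct shifts, and has coefficients summing to zero. By Lemma A.3, $\omega_1\varphi'+\omega_2\varphi''=0$ with $(\omega_1,\omega_2)\ne0$. So $\varphi'$ is a multiple of some $e^{\lambda u}$, and the conclusion follows. ∎

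**Lemma A.5.** *Suppose that $\sum_{j=1}^4S_{t_{nj}}\varphi_j=0$ for all $n$, where $t_{n1},\dots,t_{n4}$ are distinct for each $n$ and tend to zero. Then every $\varphi_j$ is an exponential polynomial.*

*Proof.* Pass to a subsequence on which each difference $t_{nj}-t_{nk}$, $j\ne k$, is strictly monotone in $n$. The relation "$t_{nj}-t_{nk}$ is increasing" orders the four indices totally. Relabel them so that it holds whenever $j>k$.

The equations numbered $n+1,\dots,n+4$ form a linear system with commuting operator coefficients. Multiplying by the adjugate matrix shows that every $\varphi_j$ is annihilated by the determinant

$$\mathcal L_n=\sum_\pi\operatorname{sgn}(\pi)\,S_{z_n(\pi)},\qquad z_n(\pi)=\sum_{i=1}^4t_{n+i,\pi(i)},$$

where $\pi$ runs over the permutations of $\{1,2,3,4\}$.

If $i<i'$ and $\pi(i)>\pi(i')$, then exchanging these two values strictly increases $z_n(\pi)$, by our ordering. So the identity is the unique maximizer of $z_n$. Its term cannot cancel, and $\mathcal L_n\ne0$. There are at most 24 distinct shifts, all tending to zero. Apply Lemma A.3 along a subsequence on which their number is constant. ∎

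In the last two lemmas, the first model is a location model with mechanism (6). The set $\mathcal X_0$ is a set of covariate values on which $p$ takes uncountably many values.

**Lemma A.6.** *Let the second model also be a location model with mechanism (6). After shifting the arguments of $G$, $\tilde f$ and $\tilde G$, there are sequences $\delta_n,d_n,\eta_n\to0$ such that*

$$a+b=\tilde a+\tilde b,\qquad a+S_{\delta_n}b=S_{d_n}\tilde a+S_{\eta_n}\tilde b, \tag{A.4}$$

*and one of the following holds:*

1. *the models have the same $P(y,r\mid x_0)$ at some $x_0\in\mathcal X_0$;*
2. *$G$ is integrable;*
3. *$b'$ and $\tilde b'$ are multiples of $e^{\lambda u}$ for one real $\lambda$;*
4. *$a,b,\tilde a,\tilde b$ are exponential polynomials, and $0,\delta_n,d_n,\eta_n$ are distinct for every $n$.*

*Proof.* With $u=y-\mu(x)$, equality of the observed densities reads

$$f(u)G(u+\delta)=\tilde f(u+d)\tilde G(u+\eta),$$

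where $(\delta,d,\eta)=(\mu+g,\ \mu-\tilde\mu,\ \mu+\tilde g)$ is evaluated at $x$. Integrating over $u$ shows that $p(x)$ is a function of $\delta$, and also a function of $\eta-d$.

Choose one $x\in\mathcal X_0$ for each value of $p$. The resulting triples form an uncountable subset of $\mathbb R^3$, so one of them, belonging to $x_0$ say, is the limit of a sequence of others. Shift the arguments so that this triple is zero. This gives (A.4). Since the values of $p$ are distinct, $\delta_n\ne0$ and $\eta_n\ne d_n$.

Pass to a subsequence on which each of the equalities

$$d_n=0,\qquad \eta_n=\delta_n,\qquad \eta_n=0,\qquad d_n=\delta_n$$

holds either for all $n$ or for none. Because $\delta_n\neq0$ and $\eta_n\ne d_n$, the only ones that can hold together are the first two or the last two.

(a) $d_n=0$ and $\eta_n=\delta_n$. Then $b-\tilde b$ has the periods $\delta_n$, so it is constant. Thus $\tilde f\propto f$, which forces $\tilde f=f$ and $\tilde G=G$. This is statement 1.

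(b) $\eta_n=0$ and $d_n=\delta_n$. Then $b-\tilde a$ has the periods $\delta_n$, so $G\propto\tilde f$. This is statement 2.

(c) Exactly one equality holds. Combine the two terms of (A.4) that have the same shift, and apply Lemma A.4. If the equality is $d_n=0$, we obtain statement 3. Otherwise $a$ or $\tilde a$ is one of the uncombined terms. Its derivative is a multiple of $e^{\lambda u}$, so it is monotone. This is impossible for the logarithm of a positive density on the real line.

(d) No equality holds. Lemma A.5 gives statement 4. ∎

**Lemma A.7.** *Let the second model be an MAR location model. Then $a''$, $b''$ and $\tilde a''$ are multiples of $e^{\lambda u}$ for one real $\lambda$.*

*Proof.* Now $f(u)G(u+\delta)=p(x)\tilde f(u+d)$. Select a convergent sequence of pairs $(\delta,d)$ and shift the arguments as in Lemma A.6. Take logarithms and differentiate in the generalized sense. This gives

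$$a'+b'-\tilde a'=0,\qquad a'+S_{\delta_n}b'-S_{d_n}\tilde a'=0,$$

with $\delta_n\neq0$ and $\delta_n,d_n\to0$.

If $d_n=0$ infinitely often, then $b'$ is constant. Since $b\le0$, it follows that $b$ is constant. Then $p$ is constant, a contradiction. If $d_n=\delta_n$ infinitely often, then $b'-\tilde a'=-a'$ is constant, which is impossible for a density. Hence $0,\delta_n,d_n$ are distinct for large $n$, and Lemma A.4 applies. ∎

**Proof of Theorems 1 and 2.** Take $\beta=1$, and use the normalization at $x_0$ introduced before Lemma A.1. For location models, (3) shows that $p$ is constant exactly when $\delta$ is constant.

Suppose that $\sigma$ and $\delta$ are not both constant. Then some $x$ has $(s,\delta)\ne(1,0)$. By Lemma A.1, $\mu=\tilde\mu$ and $\sigma=\tilde\sigma$ everywhere. By Lemma A.2 applied at this $x$, $f=\tilde f$. The two models therefore have the same $P(y\mid x)$. Dividing $q_x$ by this density shows that they have the same mechanism. This proves Theorem 1(a), and that (b) implies (a) in Theorem 2.

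Suppose that $\sigma$ and $\delta$ are both constant, so that $q_x(y)=q\{y-\mu(x)\}$. Choose a smooth function $\xi$ with compact support in $(0,1)$ such that

$$\int\xi\{F(u)\}f(u)\,du=0,\qquad\int u\,\xi\{F(u)\}f(u)\,du\ne0.$$

A suitably weighted difference of two nonnegative bumps, one to the left of the other, has these properties. For small $\zeta>0$, define

$$\tilde f=f\{1+\zeta\xi(F)\},\qquad\tilde F=F/\{1+\zeta\xi(F)\}.$$

Then $\tilde f$ is a continuous positive density. The map $t\mapsto t/\{1+\zeta\xi(t)\}$ is strictly increasing and equals the identity near 0 and 1. So $\tilde F$ is an admissible link, and the tails of $f$ and $F$ are unchanged. Since $\tilde f\tilde F=fF$, the observed distribution is unchanged, while the mean changes if it exists. This proves Theorem 1(b). It also shows that each of (a) and (c) implies (b) in Theorem 2.

Finally, suppose that (c) fails, so that $q_x(y)=q\{y-\tilde\mu(x)\}$ for some function $\tilde\mu$. The model with the same $f$ and $F$, with $\tilde\sigma=1$ and with $\tilde g=-\tilde\mu$ has this observed distribution. Lemma A.1 gives $s=1$ and $m=\tilde m$ for every $x$. Then (A.1) gives $\rho=0$, so $\delta=0$. Hence (b) fails. ∎

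**Proof of Theorem 3.** Examples 3 and 4 and their reflections show that the model is not identifiable in cases (i)–(iii).

For the converse we use one fact about exponential polynomials. Each has a unique decomposition $\varphi=\varphi^-+\varphi^0+\varphi^+$ according to the sign of the real part of the exponents, and this decomposition commutes with shifts. If $\varphi\to0$ at $+\infty$, then $\varphi=\varphi^-$. Indeed, the complex span of the shifts of $\varphi$ is finite dimensional, and hence closed under differentiation. It therefore contains $e^{\lambda u}$ for every exponent $\lambda$ of $\varphi$, and all its members tend to zero at $+\infty$. Similarly, if $\varphi\to0$ at $-\infty$, then $\varphi=\varphi^+$.

Suppose that two models have the same observed distribution and different joint distributions. They cannot both be MAR. By Theorem 1 they cannot have the same nonzero direction. By Condition C, Lemmas A.6 and A.7 apply with $\mathcal X_0$ the set of all retained covariate values. Two cases remain.

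(a) One model is MAR. After reflection and relabeling, $\beta=1$ and $\tilde\beta=0$. By Lemma A.7, $b$ is an exponential polynomial and $b''$ is a multiple of $e^{\lambda u}$. Since $b<0$ and $b\to0$ at $+\infty$, we have $\lambda=-\kappa<0$ and $b=-c_0e^{-\kappa u}$ with $c_0>0$.

The same lemma shows that each of $a$ and $\tilde a$ has the form $c-\theta u-c_1e^{-\kappa u}$. Integrability at $+\infty$ forces $\theta>0$, and integrability at $-\infty$ forces $c_1>0$. So the MNAR model is in case (i) and the MAR model is in case (iii).

(b) The directions are opposite. After reflection, the true model has $\beta=1$. Write both mechanisms in the form (6). Then $b$ is strictly increasing and tends to zero at $+\infty$, while $\tilde b$ is strictly decreasing and tends to zero at $-\infty$.

In Lemma A.6, statement 1 fails because the mechanisms have opposite directions. Statement 2 fails because $G\to1$ at $+\infty$. Statement 3 would require both $\lambda<0$ and $\lambda>0$. So statement 4 holds, with $b=b^-$ and $\tilde b=\tilde b^+$. Decomposing (A.4) gives

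$$a^-+S_{\delta_n}b-S_{d_n}\tilde a^-=0,\qquad a^+-S_{d_n}\tilde a^+-S_{\eta_n}\tilde b=0,\qquad a^0=S_{d_n}\tilde a^0,$$

together with the same equations without shifts.

Lemma A.4 applied to the first equation gives $b=-c_0e^{-\kappa u}$ and $a^-=-c_1e^{-\kappa u}$, with $\kappa,c_0>0$. Applied to the second, it gives $a^+=-c_2e^{\theta u}$, where $\theta>0$ because $\tilde b=\tilde b^+\ne0$. The third equation shows that $a^0=\tilde a^0$ has the periods $d_n$, so it is constant. Integrability of $f$ forces $c_1,c_2>0$. This is case (ii). ∎

**Proof of Corollary 1.** If $\beta=0$, then $P(y\mid x,R=1)=f\{y-\mu(x)\}$. Conversely, if these distributions form a location family, then $q_x(y)=p(x)\tilde f\{y-\tilde\mu(x)\}$ is the observed density of an MAR location model. If $\beta\neq0$, part (a) of the preceding proof places the true model in case (i). ∎

**Proof of Theorem 4.** Suppose that a second model has the same observed distribution. Let $\mathcal X_0$ be the set of $x$ at which the joint distributions differ, and suppose that it has positive probability. Since $p(X)$ has no atoms, $p$ takes uncountably many values on $\mathcal X_0$.

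If the second model is MAR, Lemma A.7 gives (c). Otherwise apply Lemma A.6. Statement 1 contradicts the definition of $\mathcal X_0$. Statement 2 is (a), and statement 4 gives (c). In statement 3, $b$ is bounded above and is not constant, because $p$ is not constant. Hence $\lambda\neq0$ and $b=\log c-c_0e^{\lambda u}$ with $c_0>0$, which is (b). ∎

**Proof of Theorem 5.** (a) Since $f$ is a density, $a''$ does not vanish identically. Since $b$ is strictly increasing and negative, it is not a polynomial of degree at most two, so $b''$ is not constant. For large $M$, both statements remain true on the ranges of $u=y-x^T\gamma$ and $v=y+x^T\alpha$ over $W$.

Because $\tau\ne0$, the pair $(u,v)$ ranges over a convex open subset of the plane. Suppose that $c_1a''(u)+c_2b''(v)=0$ there. If $c_2\ne0$, varying $v$ with $u$ fixed shows that $b''$ is locally constant, hence constant on the range of $v$. So $c_2=0$, and then $c_1=0$. The two functions are thus linearly independent in $L^2(W)$. It follows that the subspaces $\{(c_1,c_2):c_1V_f+c_2V_F=0\}$ decrease to $\{0\}$ as $J$ grows, and they equal $\{0\}$ for large $J$.

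(b) We use the usual linearization of a kernel functional (Newey, 1994). Let $\chi$ be smooth with compact support $K\subset W$. On $K$, the function $w$ is bounded and bounded away from zero. The elementary bias and variance bounds give, for some $\zeta>0$,

$$E\int_K(\hat w-w)^2=O\{h^{2\ell}+(nh^{k+1})^{-1}\}=O(n^{-1/2-\zeta}).$$

For large $n$, all real $t$, and uniformly on $K$,

$$\left|\log\max(t,1/n)-\log w-\frac{t-w}{w}\right|\le C(\log n)(t-w)^2.$$

For $t\ge w/2$ this is Taylor's theorem. For $t<w/2$ it holds because $|t-w|$ is bounded away from zero. Hence

$$\int\chi\{\log\max(\hat w,1/n)-\log w\}=\int\frac\chi w(\hat w-w)+o_p(n^{-1/2}).$$

The integral $\int(\chi/w)\hat w$ is the sample mean of $R$ times a kernel smoothing of $\chi/w$ evaluated at $(X,Y)$. Its expectation is $\int\chi+O(h^\ell)$, and $h^\ell=o(n^{-1/2})$. The smoothing converges uniformly to $\chi/w$. By Chebyshev's inequality, the integral differs from the sample mean of $R\chi/w$ by $o_p(n^{-1/2})$.

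The same argument applies to $\hat p_X$, with $\bar\chi(x)=\int\chi(x,y)\,dy$ in place of $\chi$. Therefore

$$\int\chi(\hat L-L)=\frac1n\sum_{i=1}^n\left\{\frac{R_i\,\chi(X_i,Y_i)}{w(X_i,Y_i)}-\frac{\bar\chi(X_i)}{p_X(X_i)}\right\}+o_p(n^{-1/2}).$$

The summands are bounded and have mean zero. Taking $\chi$ to be the components of $\partial_i\partial_j\psi$ shows that the $\sqrt n(\hat H_{ij}-H_{ij})$ are jointly asymptotically normal with mean zero.

By (8) and $\tau_1\ne0$, the vectors $H_{1y}$ and $H_{yy}$ are linearly independent. The two roots in Step 1 differ by $\tau_1$, so they are distinct. By (3), $p(x)$ is a continuous, strictly increasing function of $x^T\tau$. Kernel regression is pointwise consistent, so Step 2 labels the roots correctly with probability tending to one. The least squares problem in Step 3 has full rank. With the correct labeling, Steps 1 and 3 therefore define a map that is smooth near the true $H_{ij}$ and sends them to $(\gamma,\alpha)$. The delta method completes the proof. ∎
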